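\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Wex}{W_{\mathrm{ex}}}

\begin{document}
\title[Whittaker averaging and Hecke algebras]
{Whittaker averaging, the Gelfand-Graev representation and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Savin proved that the Iwahori-fixed vectors in the Gelfand-Graev representation of a split $p$-adic group form the Hecke algebra module induced from the sign character of the finite Hecke algebra. We give a short proof. Averaging over a maximal unipotent subgroup maps the Hecke algebra to the Gelfand-Graev representation, and takes each standard basis element to a standard basis element, up to sign. The proof uses no Jacquet module, no Bernstein presentation and no rank one character sum. It also applies to non-split groups, and to coefficient domains in which $p$ is not invertible.
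\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The Gelfand-Graev representation governs the Whittaker models of a reductive $p$-adic group. Bushnell and Henniart \cite{BH} showed that its Bernstein components are finitely generated, and Chan and Savin \cite{CS1, CS2} determined the Iwahori component as a Hecke algebra module. Their treatment of Bernstein-Zelevinsky derivatives and of branching from $GL(n+1)$ to $GL(n)$ rests on that description. The aim of this paper is to obtain it directly from the double coset decompositions of the group.

\subsection{Main results}
Let $G$ be a split connected reductive group over a non-archimedean local field. A pinning provides a maximal unipotent subgroup $U$, a Whittaker character $\psi$ of $U$, and an Iwahori subgroup $I$ (see Section \ref{s main}). Write $\mathcal H$ for the Iwahori-Hecke algebra, $\mathcal H_W$ for its finite subalgebra and $\sgn$ for the sign character of $\mathcal H_W$. Let $\phi$ be the function supported on $UI$ with $\phi(ui)=\psi(u)$ for $u\in U$ and $i\in I$.

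\begin{theorem}[Corollary \ref{cor main}]\label{thm intro}
The map $h\otimes 1\mapsto h\cdot\phi$ is an isomorphism of $\mathcal H$-modules
\[ \mathcal H\otimes_{\mathcal H_W}\sgn\;\cong\;(\ind_U^G\psi)^I. \]
\end{theorem}

The proof in \cite{CS1} has four parts. The Jacquet module of $\ind_U^G\psi$ is computed from a filtration by Bruhat cells. It is compared with the $I$-fixed vectors by the Borel-Casselman-Bernstein theorem, applied to a representation that is not admissible. The action of $\mathcal H_W$ on $\phi$ is found from a character sum in $SL_2$. Finally, both modules are seen to be free of rank one over Bernstein's commutative subalgebra. Luo \cite{Luo} recently carried out the same plan for all connected reductive groups, which requires a further character sum in $SU_3$. Extensions to other Bernstein components and to covering groups are in \cite{MP, So, GGK}.

We use none of these four parts. We average the characteristic function of a double coset $IwI$ over $U$ against $\psi$. When $w$ is dominant, $IwI$ lies inside $UwI$, and the average at $w$ is a sum with one term. The other double cosets are handled by a single observation: a Whittaker function vanishes at any point whose stabilizer in $U$ is not killed by $\psi$.

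The closest earlier argument is due to Arkhipov and Bezrukavnikov. For simple groups over $\mathbb F_q((t))$, they record Theorem \ref{thm intro} without proof in \cite[\S1.1.1]{AB}, together with its compatibility with standard bases. They work with an intermediate Iwahori-Whittaker module, attached to a second Iwahori subgroup. Their Lemma 2, whose proof is left to the reader, identifies the orbits carrying Whittaker functions with the minimal length coset representatives, and compares the orbits of the two groups. Their Lemma 4 computes the corresponding convolutions of perverse sheaves. The ideas of matching standard bases and of getting the sign from parahoric invariance are therefore theirs. Our simplification of that route is to average over $U$ itself and to index the bases by a positivity condition. Then no intermediate module is needed, and we never have to determine which elements have minimal length. The averaging operator is classical; at the spherical level it is the twisted Satake map of \cite{Gu}.

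\subsection{}
The proof of Theorem \ref{thm intro} consists of Lemma \ref{lem dominant} and Theorem \ref{thm av}. Section \ref{ss general} shows that it also gives the main theorem of \cite{Luo}, over any integral domain of coefficients. Section \ref{s bz} recovers the Hecke algebra description of Whittaker coinvariants and of Bernstein-Zelevinsky derivatives. We do not treat other Bernstein components.

\section{Iwahori-fixed Whittaker functions}\label{s main}

Let $F$ be a non-archimedean local field with valuation $\val$, ring of integers $\mathcal O$, maximal ideal $\mathfrak p$ and residue field of order $q$. Let $G$ be the group of $F$-points of a split connected reductive group, with opposite Borel subgroups $B=TU$ and $\bar B=T\bar U$. Denote by $R\supseteq R^+\supseteq\Pi$ the roots, the roots in $U$ and the simple roots, and put $R^-=-R^+$. A pinning gives root homomorphisms $x_\alpha\colon F\to G$ and the compact subgroup $K=G(\mathcal O)$. Let $I\subseteq K$ be the preimage of $\bar B(\mathcal O/\mathfrak p)$.

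As in \cite{CS1}, take an additive character $\overline\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathcal O$, and set $\psi(\prod_{\alpha\in R^+}x_\alpha(c_\alpha))=\overline\psi(\sum_{\alpha\in\Pi}c_\alpha)$. Any Whittaker character takes this form after the pinning is rescaled. All that we use is:
\begin{equation}\label{eq psi}
\psi \text{ is trivial on } U\cap I, \text{ and non-trivial on } x_\alpha(\mathcal O) \text{ for each }\alpha\in\Pi.
\end{equation}
The space $V=\ind_U^G\psi$ consists of the smooth functions $f$ on $G$, compactly supported modulo $U$, such that $f(ug)=\psi(u)f(g)$ for $u\in U$.

Put $\Wex=N_G(T)/T(\mathcal O)$, and regard the Weyl group as the subgroup $W=N_K(T)/T(\mathcal O)$. We use the same letter for an element of $\Wex$ and a representative. The algebra $\mathcal H=C_c(I\backslash G/I)$ has the product
\[ (f*h)(g)=\sum_{x\in G/I}f(x)h(x^{-1}g), \]
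and the same formula makes $V^I$ a right $\mathcal H$-module. Let $T_w$ be the characteristic function of $IwI$. The subalgebra $\mathcal H_W$ is generated by the $T_s$ for the simple reflections $s=s_\alpha$, $\alpha\in\Pi$, and $\sgn(T_s)=-1$.

We need three standard facts \cite{IM, Ti, HKP}.
\begin{enumerate}
\item[(A)] $G=\bigsqcup_{w\in\Wex}IwI=\bigsqcup_{w\in\Wex}UwI$.
\item[(B)] $I=(I\cap U)\,T(\mathcal O)\,(I\cap\bar U)$. For each $v\in W$, the group $I\cap vUv^{-1}$ is generated by its intersections with the root subgroups.
\item[(C)] For $\alpha\in\Pi$ and $s=s_\alpha$, the set $P_\alpha=I\cup IsI$ is a group containing $x_\alpha(\mathcal O)$. For each $w\in\Wex$, either $T_s*T_w=T_{sw}$ or $T_s*T_{sw}=T_w$.
\end{enumerate}

\subsection{Dominant elements}
Let $\hgt$ be the height function on the root lattice, and fix $\epsilon>0$ with $\epsilon\hgt(\alpha)<1$ for all roots $\alpha$. To $w=tv\in\Wex$, where $t\in T$ and $v\in W$, attach the linear form
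\[ \lambda_w(\alpha)=\val\alpha(t)+\epsilon\hgt(v^{-1}\alpha). \]
It vanishes on no root, and $\lambda_{v'w}=\lambda_w\circ v'^{-1}$ for $v'\in W$. The group $I$ meets $x_\alpha(F)$ in $x_\alpha(\mathfrak p)$ if $\alpha\in R^+$, and in $x_\alpha(\mathcal O)$ if $\alpha\in R^-$. Conjugating by $v$ and then by $t$, we find that $wIw^{-1}$ meets $x_\alpha(F)$ in $x_\alpha(\mathfrak p^{\lceil\lambda_w(\alpha)\rceil})$. In particular,
\begin{equation}\label{eq roots}
\begin{aligned}
x_\alpha(\mathcal O)&\subseteq wIw^{-1} &&\text{if }\lambda_w(\alpha)<0,\\
x_\alpha(F)\cap wIw^{-1}&\subseteq I &&\text{if }\lambda_w(\alpha)>0.
\end{aligned}
\end{equation}
Call $w$ \emph{dominant} if $\lambda_w$ is positive on $R^+$.

\begin{lemma}\label{lem dominant}
Let $w\in\Wex$.
\begin{enumerate}
\item The coset $Ww$ contains exactly one dominant element.
\item If $w$ is not dominant, there is $y\in U\cap wIw^{-1}$ with $\psi(y)\neq1$.
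\item If $w$ is dominant, then $IwI=(I\cap U)wI$ and $U\cap wIw^{-1}\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $W$ permutes the Weyl chambers simply transitively. In (2) we have $\lambda_w(\alpha)<0$ for some $\alpha\in\Pi$, so \eqref{eq roots} and \eqref{eq psi} give $y$ in $x_\alpha(\mathcal O)$. In (3), apply (B) and the first line of \eqref{eq roots} to the negative roots. This gives $T(\mathcal O)(I\cap\bar U)\subseteq wIw^{-1}$, whence $IwI=(I\cap U)wI$. The group $U\cap wIw^{-1}$ is generated by its intersections with the positive root subgroups, by (B), and these lie in $I$ by the second line of \eqref{eq roots}.
\end{proof}

\subsection{The averaging map}
For $h\in\mathcal H$ define
\[ \Av(h)(g)=\sum_{u\in U/(U\cap I)}\psi(u)\,h(u^{-1}g). \]
The terms are well defined by \eqref{eq psi}, and only finitely many are non-zero. The function $\Av(h)$ lies in $V^I$ and is supported in $U\cdot\mathrm{supp}(h)$. Left translations commute with right convolution, so $\Av\colon\mathcal H\to V^I$ is a map of right $\mathcal H$-modules. Put
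\[ \mathcal N=\sum_{\alpha\in\Pi}(1+T_{s_\alpha})*\mathcal H, \qquad\text{so that}\qquad \mathcal H/\mathcal N=\sgn\otimes_{\mathcal H_W}\mathcal H. \]

\begin{theorem}\label{thm av}
The map $\Av$ induces an isomorphism $\mathcal H/\mathcal N\to V^I$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Av$ kills $\mathcal N$.} The element $1+T_{s_\alpha}$ is the characteristic function of the group $P_\alpha$. Its average $f$ is therefore right $P_\alpha$-invariant and supported in $UP_\alpha$, so it is determined by $f(1)$. Choose $y\in x_\alpha(\mathcal O)\subseteq P_\alpha$ with $\psi(y)\neq1$. Then $f(1)=f(y)=\psi(y)f(1)$, and $f=0$.

\smallskip
\emph{Step 2: the $T_w$ with $w$ dominant span $\mathcal H/\mathcal N$.} By (C), $T_{sw}\equiv-T_w \pmod{\mathcal N}$ for every simple reflection $s\in W$ and every $w\in\Wex$. Now use (A) and Lemma \ref{lem dominant}(1).

\smallskip
\emph{Step 3: their averages form a basis of $V^I$.} Let $w$ be dominant. By Lemma \ref{lem dominant}(3), $\Av(T_w)$ is supported in $UwI$. Moreover, for $u\in U$,
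\[ u^{-1}w\in IwI\iff u^{-1}\in(I\cap U)(U\cap wIw^{-1})=I\cap U, \]
so $\Av(T_w)(w)=1$. By (A), these functions have disjoint supports and are linearly independent.

Any $f\in V^I$ is determined by its values on $\Wex$, and only finitely many of them are non-zero. If $w$ is not dominant and $y$ is as in Lemma \ref{lem dominant}(2), then $f(w)=f(yw)=\psi(y)f(w)$, so $f(w)=0$. Hence $f=\sum f(w)\Av(T_w)$, the sum being over the dominant $w$.

\smallskip
A linear map that takes a spanning family to a basis is an isomorphism.
\end{proof}

\begin{corollary}\label{cor main}
The map $h\otimes1\mapsto h\cdot\phi$ is an isomorphism of left $\mathcal H$-modules from $\mathcal H\otimes_{\mathcal H_W}\sgn$ to $V^I$.
\end{corollary}

\begin{proof}
The usual left action is $h\cdot f=f*h^\vee$, where $h^\vee(g)=h(g^{-1})$. The anti-involution $h\mapsto h^\vee$ fixes each $T_{s_\alpha}$. Since $\phi=\Av(T_1)$, we have $h\cdot\phi=\Av(h^\vee)$, and the statement is Theorem \ref{thm av}.
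\end{proof}

In \cite{CS1} it is also shown that $\phi$ freely generates $V^I$ over Bernstein's commutative subalgebra $\mathcal A$. This now follows from the decomposition $\mathcal H=\mathcal A\otimes_{\mathbb C}\mathcal H_W$ of \cite[\S3]{Lu}.

\subsection{Other groups and coefficients}\label{ss general}
Let $G$ be any connected reductive group over $F$. Take a maximal split torus $S$ with centralizer $Z$, and a minimal parabolic subgroup $ZU$. Let $R$ be the set of non-divisible relative roots, with root groups $U_\alpha$. Choose a special vertex as the origin of the apartment of $S$, and let $K$ be its parahoric subgroup. Let $I$ be the Iwahori subgroup of the antidominant alcove $\mathfrak a$ at the origin. Put $\Wex=N_G(S)/(Z\cap I)$ and $W=N_K(S)/(Z\cap I)$.

\begin{theorem}\label{thm general}
Let $\Lambda$ be an integral domain. Let $\psi\colon U\to\Lambda^\times$ be a character that is trivial on $U\cap I$ and non-trivial on $U_\alpha\cap K$ for each simple root $\alpha$. Then Theorem \ref{thm av} and Corollary \ref{cor main} hold for $G$ and for $\Lambda$-valued functions.
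\end{theorem}

\begin{proof}
Replace $T(\mathcal O)$, $x_\alpha(F)$ and $x_\alpha(\mathcal O)$ by $Z\cap I$, $U_\alpha$ and $U_\alpha\cap K$. Facts (A), (B) and (C) remain true by Bruhat-Tits theory \cite{Ti, KP}. Fix $a\in\mathfrak a$ and put $\lambda_w(\alpha)=-\alpha(wa)$. This is non-zero because the origin is special, and $\lambda_{v'w}=\lambda_w\circ v'^{-1}$ for $v'\in W$.

Let $(U_{\alpha,r})_{r\in\mathbb R}$ be the decreasing filtration of $U_\alpha$ attached to the origin. The group $U_\alpha\cap wIw^{-1}$ is the fixer of $wa$ in $U_\alpha$, namely $U_{\alpha,\lambda_w(\alpha)}$. Since $U_{\alpha,0}=U_\alpha\cap K$ and $U_{\alpha,r}\subseteq I$ for $r>0$, we obtain \eqref{eq roots}.

The proofs above used nothing else about $G$. As for the coefficients, all sums were finite, and we only ever cancelled factors $\psi(y)-1\neq0$.
\end{proof}

For instance, one may take $\Lambda=\mathbb Z[\mu_{p^\infty}]$, where $p$ is the residue characteristic. Over this ring the $T_s$ are not invertible.

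\section{Coinvariants and Bernstein-Zelevinsky derivatives}\label{s bz}

We return to split groups and complex coefficients. Both statements in this section are from \cite{CS1}, and neither is used above.

\subsection{Whittaker coinvariants}
Let $l$ be the length function of $W$. The element $\mathbf S=\sum_{v\in W}(-1/q)^{l(v)}T_v$ is a non-zero multiple of the central idempotent attached to $\sgn$ in the semisimple algebra $\mathcal H_W$. The next result refines a genericity criterion of Barbasch and Moy \cite{BM}.

\begin{corollary}\label{cor coinv}
If a smooth representation $\pi$ of $G$ is generated by $\pi^I$, then the projection $\pi\to\pi_{U,\psi}$ restricts to a bijection $\mathbf S\pi^I\to\pi_{U,\psi}$.
\end{corollary}

\begin{proof}
Let $G$ act on $E=C_c(G/I)$ by left translation. A theorem of Borel and Bernstein \cite{Bo, Be} states that, for such $\pi$, the action map $E\otimes_{\mathcal H}\pi^I\to\pi$ is an isomorphism.

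Give $U\cap I$ volume one. The map $E\to(\ind_U^G\psi^{-1})^I$ sending $f$ to the function $g\mapsto\int_U\psi(u)^{-1}f(u^{-1}g)\,du$ factors through $E_{U,\psi}$. On $\mathcal H\subseteq E$ it is the operator $\Av$ for $\psi^{-1}$. The space $E_{U,\psi}$ is spanned by the classes of the characteristic functions of the cosets $wI$, $w\in\Wex$. By Lemma \ref{lem dominant}, such a class is zero if $w$ is not dominant, and otherwise its image has support exactly $UwI$. So the map is injective on $E_{U,\psi}$, and Theorem \ref{thm av} shows that the inclusion $\mathcal H\subseteq E$ induces $\mathcal H/\mathcal N\cong E_{U,\psi}$.

Tensoring with $\pi^I$, we see that $\pi^I\to\pi_{U,\psi}$ is onto, with kernel $\sum_{\alpha\in\Pi}(1+T_{s_\alpha})\pi^I$. This kernel is the sum of the $\mathcal H_W$-isotypic components other than $\sgn$, so it is complementary to $\mathbf S\pi^I$.
\end{proof}

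\subsection{Derivatives}
Let $G_n=GL(n,F)$, with corresponding objects $U_n$, $I_n$, $\mathcal H_n$ and $\mathbf S_n$. Let $P=MN$ be the block upper triangular subgroup with $M=G_{n-i}\times G_i$, and put $I_M=I_{n-i}\times I_i$. The $i$-th derivative of $\pi$ is $\pi^{(i)}=(\pi_N)_{U_i,\psi}$, where $\pi_N$ is the normalized Jacquet module.

Let $m\colon\mathcal H_{n-i}\otimes\mathcal H_i\to\mathcal H_n$ be the standard embedding attached to $P$. For every smooth $\pi$, the projection $\pi^{I_n}\to(\pi_N)^{I_M}$ is an isomorphism of $\mathcal H_{n-i}\otimes\mathcal H_i$-modules, the source being a module through $m$ \cite[\S7]{BK}.

\begin{corollary}
If a smooth representation $\pi$ of $G_n$ is generated by $\pi^{I_n}$, then the natural map $m(1\otimes\mathbf S_i)\,\pi^{I_n}\to(\pi^{(i)})^{I_{n-i}}$ is an isomorphism of $\mathcal H_{n-i}$-modules.
\end{corollary}

\begin{proof}
We follow the deduction in \cite{CS1}. We have $G_n=PWI_n$, and each $M\cap vI_nv^{-1}$ with $v\in W$ is conjugate to $I_M$ in $M$. Hence $\pi_N$ is generated by its $I_M$-fixed vectors. Averaging over $I_{n-i}$ shows that the $G_i$-module $\sigma=(\pi_N)^{I_{n-i}}$ is generated by $\sigma^{I_i}=(\pi_N)^{I_M}\cong\pi^{I_n}$. Corollary \ref{cor coinv} then gives a bijection $\mathbf S_i\sigma^{I_i}\to\sigma_{U_i,\psi}=(\pi^{(i)})^{I_{n-i}}$. It commutes with $\mathcal H_{n-i}$ because the actions of $G_{n-i}$ and $G_i$ commute.
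\end{proof}

\end{document}
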